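\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasi-periodic KdV by integration by parts]{An elementary proof of low-regularity well-posedness for the KdV equation with quasi-periodic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schippa's theorem that the Korteweg-de Vries equation is locally well-posed for quasi-periodic data with $\nu$ basic frequencies and Sobolev regularity $s>\frac{\nu+1}{2}$. One integration by parts in time and the Cauchy--Schwarz inequality take the place of square function estimates, Strichartz estimates and short-time function spaces. The proof also gives unconditional uniqueness, and it applies to the Benjamin-Ono equation with large data.
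\end{abstract}

\maketitle

\section{Introduction}

Much of the Cauchy theory for dispersive equations with quasi-periodic data is based on Picard iteration in classes of rapidly decaying Fourier coefficients \cite{DamanikGoldstein,PapenburgLWP} or on the classical energy method \cite{AitzhanAmbrose}. Dispersion has been used to lower the regularity in \cite{Tsugawa,SchippaStrichartz,PapenburgBO}, and recently by Schippa \cite{Schippa} for the KdV equation
\begin{equation}
\label{eq:KdV}
\left\{ \begin{array}{cl}
\partial_t u + \partial_x^3 u &= u \partial_x u, \quad (t,x) \in \R \times \R, \\
u(0) &= u_0 \in H^s_{\Lambda}.
\end{array} \right.
\end{equation}
The purpose of this note is to give an elementary proof of the main result of \cite{Schippa}.

Data and solutions are real-valued. Their frequencies lie in $\Lambda = \omega_1 \Z + \ldots + \omega_\nu \Z$, where $\omega \in \R^\nu_{>0}$ is rationally independent, and $H^s_\Lambda$ is the copy of $H^s(\T^\nu)$ obtained by restricting functions to the line $\R\omega$; see Section \ref{section:Prelim}. No Diophantine condition is imposed.

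For small analytic data with Diophantine frequencies, global solutions to \eqref{eq:KdV} were constructed by Damanik--Goldstein \cite{DamanikGoldstein}. Tsugawa \cite{Tsugawa} proved local well-posedness in spaces whose norm is singular at the frequency zero. In $H^s_\Lambda$ the energy method requires $s>\frac{\nu}{2}+1$, cf. \cite{AitzhanAmbrose}, and \cite[Theorem~1.1]{Schippa} gains half a derivative over this. We prove that theorem in the following form.

\begin{theorem}
\label{thm:KdV}
Let $s>\frac{\nu+1}{2}$. Then \eqref{eq:KdV} is locally well-posed in $H^s_\Lambda$. More precisely, there is $c=c(s,\omega)>0$ such that the following holds for all $R>0$, with $T_R = \min(1,cR^{-2})$.
\begin{enumerate}
\item For $\| u_0 \|_{H^s_\Lambda} \leq R$ there is a solution $u \in C([0,T_R];H^s_\Lambda)$, and it satisfies $\|u(t)\|_{H^s_\Lambda} \leq 2 \|u_0\|_{H^s_\Lambda}$.
\item For any $T>0$, two solutions in $C([0,T];H^s_\Lambda)$ with the same initial value coincide.
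\item The map $u_0 \mapsto u$ is continuous from the closed ball of radius $R$ in $H^s_\Lambda$ to $C([0,T_R];H^s_\Lambda)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Schippa} derives a bilinear Strichartz estimate from a bilinear C\'ordoba--Fefferman square function estimate and transfers it to $U^p$-$V^p$-spaces. It then proves nonlinear and energy estimates on frequency-dependent time intervals, in the manner of \cite{IonescuKenigTataru}, and concludes with the high-regularity theory and frequency envelopes. None of these tools is used here, nor is any dyadic decomposition. Since no auxiliary space-time norm enters, the uniqueness in (2) is unconditional.

\smallskip

The idea is as follows. The time derivative of a quadratic energy is a sum over triples of frequencies with $\xi_1+\xi_2+\xi_3=0$, and each term oscillates with the resonance function $\Omega = 3\xi_1\xi_2\xi_3$. Let $\xi_{\min}$ and $\xi_{\max}$ be the least and the largest of the $|\xi_j|$. As $\Lambda$ is dense for $\nu \geq 2$, the function $\Omega$ has no positive lower bound, even at high frequencies. However,
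\begin{equation}
\label{eq:Resonance}
|\Omega| \geq \xi_{\min}\, \xi_{\max} \quad \text{whenever } \xi_{\min} \geq 1.
\end{equation}
If $\xi_{\min}$ is large, we integrate by parts in time. The factor $\xi_{\max}$ in \eqref{eq:Resonance} pays for the derivative in the nonlinearity, and a gain of $\jb{\xi_{\min}}^{-1}$ remains. If $\xi_{\min}$ is bounded, the same gain comes for free. This factor is square summable along lattice lines, so Sobolev regularity is only spent on the other $\nu-1$ directions. Together with the one derivative which the energy method always costs, this gives the condition $s > 1+\frac{\nu-1}{2}$.

\smallskip

The ingredients have well-known precedents. The closest is the improved energy method of Molinet--Vento \cite{MolinetVento} on $\R$ and $\T$. They also split a trilinear form according to the smallest frequency, exploit a bound like \eqref{eq:Resonance}, and read off time regularity from the equation; they do so with Bourgain spaces and dyadic decompositions in frequency and modulation. Integration by parts in time is the normal form method of Shatah \cite{Shatah}, which was used for unconditional well-posedness on $\T$ in \cite{BabinIlyinTiti,KwonOh}. Applied to an energy, it amounts to adding a cubic correction as in \cite{CKSTT,HunterIfrimTataruWong}. Summing first over one lattice coordinate is a device of \cite{Tsugawa,SchippaStrichartz,Schippa}. As in \cite{Schippa}, we combine a priori bounds with an $L^2$-estimate for differences. Our use of weights for continuous dependence is a variant of arguments of Koch--Tzvetkov \cite{KochTzvetkov} and Tao \cite{Tao}; see also \cite{ABITZ}. The contribution of this note is the observation that the theorem reduces to Proposition \ref{prop:Trilinear}, which has a proof of a few lines.

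\smallskip

The bound \eqref{eq:Resonance} also holds for the Benjamin-Ono equation
\begin{equation}
\label{eq:BO}
\left\{ \begin{array}{cl}
\partial_t u + \mathcal{H} \partial_x^2 u &= u \partial_x u, \quad (t,x) \in \R \times \R, \\
u(0) &= u_0 \in H^s_{\Lambda}.
\end{array} \right.
\end{equation}
Below the energy threshold of \cite{AitzhanAmbrose}, small data were treated by Papenburg \cite{PapenburgBO}, who used a gauge transform for $\nu=2$, and in \cite[Theorem~1.2]{Schippa} for $s>\frac{\nu+1}{2}$. Our argument needs no smallness.

\begin{theorem}
\label{thm:BO}
Theorem \ref{thm:KdV} holds with \eqref{eq:BO} in place of \eqref{eq:KdV}.
\end{theorem}

\emph{Outline of the paper.} Section \ref{section:Prelim} fixes notation and introduces a family of weights. In Section \ref{section:LWP} we deduce Theorem \ref{thm:KdV} from two energy estimates. These are proved in Section \ref{section:Energy} by means of the trilinear estimate of Section \ref{section:Trilinear}. Section \ref{section:BO} contains the proof of Theorem \ref{thm:BO}.

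\section{Preliminaries and weighted spaces}
\label{section:Prelim}

We fix $\nu \geq 1$, $\omega$ and $s>\frac{\nu+1}{2}$. Implicit constants depend only on these parameters.

\subsection{Sobolev spaces of quasi-periodic functions}

Let $k_\omega = k \cdot \omega$ and $\jb{k} = (1+|k|^2)^{1/2}$. We identify $u = \sum_{k \in \Z^\nu} \hat u(k) e^{i k_\omega x}$ with its sequence of coefficients. For $r \geq 0$ and a weight $m$ on $\Z^\nu$ we set
\begin{equation*}
\| u \|_{H^r} = \| \jb{k}^r \hat u(k) \|_{\ell^2}, \qquad \| u \|_{H(m)} = \| m(k) \hat u(k) \|_{\ell^2}.
\end{equation*}
The first norm defines $H^r = H^r_\Lambda$. We write $\| u \|_{C_T X} = \sup_{0 \leq t \leq T} \| u(t) \|_X$. By $m(D)$ we denote the multiplier with symbol $m(k)$, and by $\Pi_N$ the projection to $\{\jb{k} \leq N\}$. Products of functions correspond to convolutions of coefficients. Since $s>\frac{\nu}{2}$, the Cauchy--Schwarz inequality gives
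\begin{equation}
\label{eq:Wiener}
\| \hat u \|_{\ell^1} \lesssim \| u \|_{H^s}.
\end{equation}

For $v,f \in C([0,T];H^0)$, the equation $\partial_t v + \partial_x^3 v = \partial_x f$ means that
\begin{equation}
\label{eq:Linear}
\partial_t \hat v(k) = i k_\omega^3 \hat v(k) + i k_\omega \hat f(k) \quad \text{for all } k \in \Z^\nu.
\end{equation}
A \emph{solution} to \eqref{eq:KdV} is a real-valued $u \in C([0,T];H^s)$ with $u(0)=u_0$ which satisfies \eqref{eq:Linear} with $v=u$ and $f = u^2/2$. By \eqref{eq:Product} below, $u \partial_x u \in C([0,T];H^{s-1})$. Hence this is equivalent to Duhamel's formula, and our solutions are the strong solutions of \cite{Schippa}.

Finally, let
\begin{equation*}
\Gamma = \{ (k_1,k_2,k_3) \in (\Z^\nu)^3 : k_1+k_2+k_3 = 0 \}.
\end{equation*}
On $\Gamma$ we write $\xi_j = k_j \cdot \omega$, $\xi_{\min} = \min_j |\xi_j|$, $\xi_{\max} = \max_j |\xi_j|$, and $\Omega = \xi_1^3+\xi_2^3+\xi_3^3 = 3 \xi_1\xi_2\xi_3$. The product formula gives \eqref{eq:Resonance}.

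\subsection{Weights}

For $N \geq 0$ and $y \in \R^\nu$ let
\begin{equation*}
m_N(y) = \frac{\jb{y}^{s+1}}{N + \jb{y}}.
\end{equation*}
Thus $H(m_0) = H^s$, while for large $N$ the norm of $H(m_N)$ measures the high-frequency tail. Indeed, $m_N(k) \leq \jb{k}^s$ for all $k$, and $\jb{k}^s \leq 2 m_N(k)$ if $\jb{k} \geq N$. Therefore, for $u \in H^s$,
\begin{equation}
\label{eq:Splitting}
\| u \|_{H(m_N)} \leq \| u \|_{H^s} \leq N^s \| \Pi_N u \|_{H^0} + 2 \| u \|_{H(m_N)},
\end{equation}
and by dominated convergence
\begin{equation}
\label{eq:Tail}
\lim_{N \to \infty} \| u \|_{H(m_N)} = 0.
\end{equation}

\begin{lemma}
\label{lem:Weights}
Let $m = m_N$. Uniformly in $N \geq 0$ we have
\begin{equation}
\label{eq:Product}
\begin{split}
\| uv \|_{H^0} &\lesssim \| u \|_{H^s} \| v \|_{H^0}, \\
\| uv \|_{H(m)} &\lesssim \| u \|_{H^s} \| v \|_{H(m)} + \| u \|_{H(m)} \| v \|_{H^s}.
\end{split}
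\end{equation}
Moreover, the symbol $\sigma = \sum_{j=1}^3 \xi_j\, m(k_j)^2$ on $\Gamma$ satisfies
\begin{equation}
\label{eq:Symbol}
|\sigma| \lesssim m(k_1) m(k_2) \jb{k_3} \quad \text{if } |k_3| \leq \min(|k_1|,|k_2|).
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of $\rho^{s+1}/(N+\rho)$ lies between $s/\rho$ and $(s+1)/\rho$. Hence $m$ is radially increasing, and
\begin{equation*}
m(2y) \leq 2^{s+1} m(y), \qquad \jb{y} |\nabla m(y)| \leq (s+1) m(y).
\end{equation*}
In particular $m(k+l) \lesssim m(k)+m(l)$, so \eqref{eq:Product} follows from Young's inequality and \eqref{eq:Wiener}.

For \eqref{eq:Symbol} we may assume $|k_3| \leq |k_2| \leq |k_1|$, so that $|k_1| \leq 2|k_2|$. The function $g(y) = (y \cdot \omega) m(y)^2$ is odd, and $|\nabla g| \lesssim m(k_1)^2$ on the ball $\{|y| \leq |k_1|\}$. Since $|k_1+k_2| = |k_3|$, the mean value theorem yields
\begin{equation*}
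|\sigma| \leq |g(k_1) - g(-k_2)| + |g(k_3) - g(0)| \lesssim m(k_1)^2 |k_3| \lesssim m(k_1) m(k_2) |k_3|. \qedhere
\end{equation*}
\end{proof}

\section{Proof of the local well-posedness result}
\label{section:LWP}

We construct solutions from the Galerkin approximations
\begin{equation}
\label{eq:Galerkin}
\partial_t u + \partial_x^3 u = \tfrac12 \partial_x \Pi_M (u^2), \qquad u = \Pi_M u.
\end{equation}
This is an ordinary differential equation on a finite-dimensional space of real-valued functions. It conserves the $H^0$-norm, because $u\, \partial_x(u^2)$ has mean zero, so its solutions are global.

Propositions \ref{prop:Energy} and \ref{prop:Difference} below provide $\varepsilon = \varepsilon(s,\omega)>0$ such that the following holds for all $T \in (0,1]$.
\begin{itemize}
\item[(A)] If $u$ solves \eqref{eq:Galerkin} and $T^{1/2} \| u \|_{C_T H^s} \leq \varepsilon$, then
\begin{equation*}
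\| u \|_{C_T H(m_N)} \leq 2 \| u(0) \|_{H(m_N)} \quad \text{for all } N \geq 0.
\end{equation*}
\item[(B)] If $u_1,u_2$ solve the KdV equation and $T^{1/2} \| u_j \|_{C_T H^s} \leq \varepsilon$ for $j=1,2$, then
\begin{equation*}
\| u_1 - u_2 \|_{C_T H^0} \leq 2 \| u_1(0) - u_2(0) \|_{H^0}.
\end{equation*}
\end{itemize}
We prove Theorem \ref{thm:KdV} with $T_R = \min(1,(\varepsilon/(3R))^2)$.

\subsection{Existence of solutions}
\label{subsection:Existence}

Let $\| u_0 \|_{H^s} \leq R$ and $T = T_R$. Let $u^M$ solve \eqref{eq:Galerkin} with initial value $\Pi_M u_0$. If $\| u^M(t) \|_{H^s} \leq 3R$ on $[0,T']$ for some $T' \leq T$, then (A) with $N=0$ improves the bound to $2R$. By continuity, $\|u^M\|_{C_T H^s} \leq 2R$. Now (A) gives
\begin{equation}
\label{eq:Apriori}
\| u^M \|_{C_T H(m_N)} \leq 2 \| u_0 \|_{H(m_N)} \quad \text{for all } M \geq 1, \; N \geq 0.
\end{equation}

By the equation and \eqref{eq:Product}, each Fourier coefficient of $u^M$ is bounded in $C^1([0,T])$, uniformly in $M$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every coefficient converges uniformly along a common subsequence $M \to \infty$. Along this subsequence, \eqref{eq:Splitting} and \eqref{eq:Apriori} give
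\begin{equation*}
\limsup_{M,M' \to \infty} \| u^M - u^{M'} \|_{C_T H^s} \leq 8 \| u_0 \|_{H(m_N)} \quad \text{for every } N.
\end{equation*}
By \eqref{eq:Tail}, the subsequence converges in $C([0,T];H^s)$ to some real-valued $u$. By \eqref{eq:Product} we can pass to the limit in the time-integrated equation for each coefficient, so $u$ solves \eqref{eq:KdV}. The bound \eqref{eq:Apriori} carries over to $u$, and the case $N=0$ completes the proof of (1).

\subsection{Uniqueness}

Two solutions in $C([0,T];H^s)$ are bounded in $H^s$ by some $R'$. Applying (B) on consecutive intervals of length at most $T_{R'}$ proves (2).

\subsection{Continuous dependence}

Let $u,u'$ be the solutions on $[0,T]$, $T=T_R$, with data $u_0,u_0'$ of norm at most $R$. By \eqref{eq:Splitting}, (B), and the bound \eqref{eq:Apriori} for $u$ and $u'$,
\begin{equation*}
\begin{split}
\| u - u' \|_{C_T H^s} &\leq 2 N^s \| u_0 - u_0' \|_{H^0} + 4 \| u_0 \|_{H(m_N)} + 4 \| u_0' \|_{H(m_N)} \\
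&\leq (2N^s+4) \| u_0 - u_0' \|_{H^s} + 8 \| u_0 \|_{H(m_N)}.
\end{split}
\end{equation*}
We let first $u_0' \to u_0$ in $H^s$ and then $N \to \infty$. In view of \eqref{eq:Tail}, this proves (3). \hfill $\Box$

\section{Trilinear estimates}
\label{section:Trilinear}

The following lemma is the only place where the full strength of the assumption $s>\frac{\nu+1}{2}$ is needed.

\begin{lemma}
\label{lem:Lattice}
For $a_1,a_2,a_3 : \Z^\nu \to [0,\infty)$ we have
\begin{equation*}
\sum_{\Gamma} \frac{a_1(k_1) a_2(k_2) a_3(k_3)}{\jb{\xi_{\min}} \jb{k_3}^{s-1}} \lesssim \| a_1 \|_{\ell^2} \| a_2 \|_{\ell^2} \| a_3 \|_{\ell^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $k = (k',n) \in \Z^{\nu-1} \times \Z$. Since $\sum_{n \in \Z} \jb{\omega_\nu n + \mu}^{-2} \lesssim 1$ uniformly in $\mu \in \R$, and $2(s-1) > \nu-1$, we have
\begin{equation}
\label{eq:LatticeSum}
\sup_{\lambda \in \R} \sum_{k \in \Z^\nu} \frac{1}{\jb{k_\omega + \lambda}^{2} \jb{k}^{2(s-1)}} \lesssim \sum_{k' \in \Z^{\nu-1}} \frac{1}{\jb{k'}^{2(s-1)}} < \infty.
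\end{equation}
It suffices to prove the lemma with $\xi_j$ in place of $\xi_{\min}$ for each $j$, and by symmetry we may take $j \in \{1,3\}$. Then $|\xi_j| = |\xi_3 + \lambda|$, where $\lambda = \xi_2$ or $\lambda = 0$ depends only on $k_2$. By the Cauchy--Schwarz inequality, the square of the sum is at most
\begin{equation*}
\Big( \sum_{k_2} a_2(k_2)^2 \sum_{k_3} \frac{1}{\jb{\xi_3+\lambda}^2 \jb{k_3}^{2(s-1)}} \Big) \Big( \sum_{k_1,k_3} a_1(k_1)^2 a_3(k_3)^2 \Big),
\end{equation*}
and \eqref{eq:LatticeSum} finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:Trilinear}
Let $T \in (0,1]$ and $(r_1,r_2,r_3) = (0,0,s-1)$. For $j=1,2,3$ let $v_j, f_j \in C([0,T];H^{r_j})$ satisfy $\partial_t v_j + \partial_x^3 v_j = \partial_x f_j$, and set
\begin{equation*}
A_j = \| v_j \|_{C_T H^{r_j}} + T^{1/2} \| f_j \|_{C_T H^{r_j}}.
\end{equation*}
Then, for all $t \in [0,T]$,
\begin{equation*}
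\sum_\Gamma \Big| \int_0^t \hat v_1(k_1) \hat v_2(k_2) \hat v_3(k_3) \, d\tau \Big| \lesssim T^{1/2} A_1 A_2 A_3.
\end{equation*}
\end{proposition}

\begin{proof}
Fix a point of $\Gamma$. Let $V = \hat v_1(k_1) \hat v_2(k_2) \hat v_3(k_3)$, and let $V_j$ be the same product with $f_j$ in place of $v_j$. We claim that
\begin{equation}
\label{eq:Pointwise}
\begin{split}
\Big| \int_0^t V \, d\tau \Big| \leq \frac{2}{\jb{\xi_{\min}}} \Big[ \, & T^{1/2} \big( |V(0)| + |V(t)| \big) \\
& + \int_0^T \Big( T^{-1/2} |V| + \sum_{j=1}^3 |V_j| \Big) d\tau \Big].
\end{split}
\end{equation}
If $\xi_{\min} \leq T^{-1/2}$, this holds because $\jb{\xi_{\min}} \leq 2T^{-1/2}$. Suppose that $\xi_{\min} > T^{-1/2} \geq 1$. By \eqref{eq:Linear} we have $\partial_t V = i \Omega V + i \sum_j \xi_j V_j$, and thus
\begin{equation}
\label{eq:Parts}
\int_0^t V \, d\tau = \frac{V(t)-V(0)}{i \Omega} - \sum_{j=1}^3 \frac{\xi_j}{\Omega} \int_0^t V_j \, d\tau.
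\end{equation}
By \eqref{eq:Resonance}, $1/|\Omega| \leq T^{1/2}/\xi_{\min}$ and $|\xi_j/\Omega| \leq 1/\xi_{\min}$. Since $\jb{\xi_{\min}} \leq 2 \xi_{\min}$, the claim follows.

At each fixed time, Lemma \ref{lem:Lattice} gives
\begin{equation*}
\sum_\Gamma \frac{|V|}{\jb{\xi_{\min}}} \lesssim A_1 A_2 A_3, \qquad \sum_\Gamma \frac{|V_j|}{\jb{\xi_{\min}}} \lesssim T^{-1/2} A_1 A_2 A_3.
\end{equation*}
It remains to sum \eqref{eq:Pointwise} over $\Gamma$.
\end{proof}

\section{Energy estimates}
\label{section:Energy}

We now prove (A) and (B). If $v,f$ satisfy \eqref{eq:Linear} and $f$ is real-valued, then
\begin{equation}
\label{eq:Mode}
\partial_t |\hat v(k)|^2 = 2 k_\omega \im \big( \hat v(k) \hat f(-k) \big).
\end{equation}

\subsection{Estimates for solutions}

\begin{proposition}
\label{prop:Energy}
Statement \textup{(A)} holds for all sufficiently small $\varepsilon \in (0,1]$, independently of $M$, $N$ and $T$.
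\end{proposition}

\begin{proof}
Let $m = m_N$ and $f = \frac12 \Pi_M(u^2)$. We multiply \eqref{eq:Mode} for $v=u$ by $m(k)^2$ and sum over $k$. All sums are finite, and $\Pi_M$ can be dropped because $u = \Pi_M u$. Integrating in time and symmetrizing in $k_1,k_2,k_3$, we obtain
\begin{equation}
\label{eq:EnergyIdentity}
\| u(t) \|_{H(m)}^2 - \| u(0) \|_{H(m)}^2 = \frac13 \im \sum_\Gamma \sigma \int_0^t \hat u(k_1) \hat u(k_2) \hat u(k_3) \, d\tau,
\end{equation}
with $\sigma$ as in Lemma \ref{lem:Weights}. By symmetry and \eqref{eq:Symbol}, the right-hand side is at most a constant times
\begin{equation*}
\sum_\Gamma m(k_1) m(k_2) \jb{k_3} \Big| \int_0^t \hat u(k_1) \hat u(k_2) \hat u(k_3) \, d\tau \Big|.
\end{equation*}
We apply Proposition \ref{prop:Trilinear} with
\begin{equation*}
v_1 = v_2 = m(D) u, \quad f_1 = f_2 = m(D) f, \quad v_3 = \jb{D} u, \quad f_3 = \jb{D} f.
\end{equation*}
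By \eqref{eq:Product} and $T^{1/2} \|u\|_{C_T H^s} \leq \varepsilon \leq 1$, we have $A_1 = A_2 \lesssim \| u \|_{C_T H(m)}$ and $A_3 \lesssim \| u \|_{C_T H^s}$. Hence
\begin{equation*}
\| u \|_{C_T H(m)}^2 \leq \| u(0) \|_{H(m)}^2 + C \varepsilon \| u \|_{C_T H(m)}^2
\end{equation*}
with $C = C(s,\omega)$, and it suffices to take $C \varepsilon \leq 3/4$.
\end{proof}

\subsection{Estimates for differences of solutions}

\begin{proposition}
\label{prop:Difference}
Statement \textup{(B)} holds for all sufficiently small $\varepsilon \in (0,1]$, independently of $T$.
\end{proposition}

\begin{proof}
Let $v = u_1-u_2$ and $w = u_1+u_2$, so that $\partial_t v + \partial_x^3 v = \frac12 \partial_x(vw)$. Since $s>1$, Young's inequality and \eqref{eq:Wiener} show that
\begin{equation*}
\sum_\Gamma |\xi_1 \hat v(k_1) \hat v(k_2) \hat w(k_3)| \lesssim \| v \|_{H^1} \| v \|_{H^0} \| w \|_{H^s}
\end{equation*}
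is bounded on $[0,T]$. We may therefore integrate \eqref{eq:Mode} in time, sum over $k$, and symmetrize in $k_1,k_2$. This replaces $\xi_1$ by $(\xi_1+\xi_2)/2 = -\xi_3/2$ and gives
\begin{equation*}
\| v(t) \|_{H^0}^2 - \| v(0) \|_{H^0}^2 = - \frac12 \im \sum_\Gamma \xi_3 \int_0^t \hat v(k_1) \hat v(k_2) \hat w(k_3) \, d\tau.
\end{equation*}
We apply Proposition \ref{prop:Trilinear} with
\begin{equation*}
v_1 = v_2 = v, \quad f_1 = f_2 = \tfrac12 vw, \quad v_3 = \partial_x w, \quad f_3 = \tfrac12 \partial_x (u_1^2+u_2^2).
\end{equation*}
By \eqref{eq:Product} and the hypothesis, $A_1 = A_2 \lesssim \| v \|_{C_T H^0}$ and $T^{1/2} A_3 \lesssim \varepsilon$. Hence
\begin{equation*}
\| v \|_{C_T H^0}^2 \leq \| v(0) \|_{H^0}^2 + C \varepsilon \| v \|_{C_T H^0}^2,
\end{equation*}
and again it suffices to take $C \varepsilon \leq 3/4$.
\end{proof}

This completes the proof of Theorem \ref{thm:KdV}. The next two remarks are not needed for it. They recover the additional properties of the flow stated in \cite[Theorem~3.1]{Schippa}.

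\begin{remark}[Persistence of regularity]
Let $r>s$ and $u_0 \in H^r$. The proofs of Lemma \ref{lem:Weights} and Proposition \ref{prop:Energy} also apply to the weights $\jb{y}^{r+1}/(N+\jb{y})$. The number $\varepsilon$ then depends on $r$, but smallness is still measured in $H^s$. Iterating over finitely many subintervals of $[0,T_R]$ gives \eqref{eq:Apriori} for these weights, with a constant $C(r,R)$ in place of $2$. The argument of Section \ref{subsection:Existence} then shows that $u \in C([0,T_R];H^r)$. Thus the flow of Theorem \ref{thm:KdV} is the unique continuous extension of the flow for smooth data.
\end{remark}

\begin{remark}[Short-time spaces]
Let $P_L$, $L = 1,2,4,\ldots$, be smooth Littlewood--Paley projections with even symbols $\chi_L(k_\omega)$, and let $T = T_R$. The space $F^s(T)$ of \cite{Schippa} has the squared norm $\sum_L \sup_I \| 1_I P_L u \|^2_{U^2_{Ai} H^s}$, where $I \subseteq [0,T]$ runs over intervals of length $\min(L^{-3/2},T)$. Our solutions belong to this space.

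Indeed, Duhamel's formula and the embedding $L^1 \hookrightarrow DU^2$ give
\begin{equation*}
\| 1_I P_L u \|_{U^2_{Ai} H^s} \lesssim \| P_L u \|_{C_T H^s} + L^{-1/2} \| u^2 \|_{C_T H^s}.
\end{equation*}
By Fatou's lemma it is thus enough to bound $\sum_L \| P_L u^M \|^2_{C_T H^s}$ uniformly in $M$. We use \eqref{eq:EnergyIdentity} with the weight $\chi_L(y \cdot \omega) \jb{y}^s$, at a time $t_L$ where $\| P_L u^M(t) \|_{H^s}$ is maximal. Let $g_L$ and $\sigma_L$ be the corresponding functions from the proof of Lemma \ref{lem:Weights}. Since $\sum_L |\nabla g_L(y)| \lesssim \jb{y}^{2s}$, integration along the two segments used there gives $\sum_L |\sigma_L| \lesssim \jb{k_1}^s \jb{k_2}^s \jb{k_3}$ whenever $|k_3|$ is minimal.

Hence all terms of \eqref{eq:Pointwise} which do not depend on $t$ can be summed over $L$ before Lemma \ref{lem:Lattice} is applied. The remaining term $V(t_L)$ comes only from \eqref{eq:Parts}. There $\sigma_L \neq 0$ forces $\xi_{\max} \gtrsim L$, so that $1/|\Omega| \lesssim L^{-1} \jb{\xi_{\min}}^{-1}$. By Lemma \ref{lem:Lattice} this term contributes $O(L^{-1} R^3)$, which is summable in $L$.
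\end{remark}

\section{Large data well-posedness for the Benjamin-Ono equation}
\label{section:BO}

\begin{proof}[Proof of Theorem \ref{thm:BO}]
The Hilbert transform $\mathcal{H}$ has symbol $-i \operatorname{sgn}(k_\omega)$. For \eqref{eq:BO}, the factor $k_\omega^3$ in \eqref{eq:Linear} is therefore replaced by $p(k_\omega)$, where $p(\xi) = -\xi|\xi|$. The proof of Theorem \ref{thm:KdV} used only two properties of the dispersion relation: it is real and odd, and $\Omega = p(\xi_1)+p(\xi_2)+p(\xi_3)$ satisfies \eqref{eq:Resonance}.

The first property is clear. For the second, after permuting the $\xi_j$ and changing all signs if necessary, we may assume $0 \leq \xi_1 \leq \xi_2$ and $\xi_3 = -(\xi_1+\xi_2)$. Then
\begin{equation*}
\Omega = (\xi_1+\xi_2)^2 - \xi_1^2 - \xi_2^2 = 2 \xi_1 \xi_2 \geq \xi_1 (\xi_1+\xi_2) = \xi_{\min}\, \xi_{\max}. \qedhere
\end{equation*}
\end{proof}

\end{document}
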